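\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ap}{\alpha}
\newcommand{\K}{{\EuScript K}}
\newcommand{\HH}{{\EuScript H}}
\newcommand{\nap}{\n_{\{\ap\}}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\CP}{\textsf{CP}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
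\newcommand{\Pc}{\Pi_{\mathsf{com}}}
\newcommand{\tA}{\mathsf{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nilradicals with commutative polarisation]{A uniform proof of the classification of nilradicals with commutative polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Panyushev determined, by a type-by-type analysis, which nilradicals of parabolic subalgebras of $\g$ admit a commutative polarisation. We give a short self-contained proof of his theorem that uses neither tables nor the classification of root systems. It also shows that, except for the Heisenberg nilradical, every Borel-stable commutative polarisation of a nilradical is its intersection with an abelian nilradical.
\end{abstract}
\maketitle

\section{Introduction}

Let $\q$ be a finite-dimensional complex Lie algebra. Each $\xi\in\q^*$ defines the Kirillov form $(x,y)\mapsto\xi([x,y])$ on $\q$. The least corank of these forms is the \emph{index} $\ind\q$, and the points $\xi$ where it is attained are \emph{regular}. An abelian subalgebra is isotropic for every Kirillov form, so its dimension is at most $\bb(\q)=(\dim\q+\ind\q)/2$. If equality holds, the subalgebra is a \emph{commutative polarisation} (\CP) of $\q$.

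Fix a simple Lie algebra $\g$ and a Borel subalgebra $\be$. By a \emph{nilradical} we mean the nilradical $\n$ of a proper parabolic subalgebra containing $\be$. A $\be$-stable \CP\ of $\n$ is called a \CP-\emph{ideal}. Elashvili and Ooms \cite[Section~6]{EO} showed that all nilradicals in types $\tA$ and $\mathsf C$ have a \CP, and that $[\be,\be]$ has none in the other types. The complete answer is due to Panyushev \cite[Introduction, Theorems~3.10 and~4.1]{CP}. It involves the Heisenberg nilradical $\n_\theta$, the nilradicals $\nap$ of the maximal parabolic subalgebras, and the \emph{optimisation} $\tilde\n$, which is the largest nilradical containing the same roots of the Kostant cascade $\K$ as $\n$.

\begin{thm}[Panyushev]\label{thm:main}
A nilradical $\n$ has a \CP\ exactly in the following two (overlapping) cases.
\begin{enumerate}
\item $\n=\n_\theta$. Its \CP-ideals are precisely the intersections of $\n_\theta$ with the maximal abelian ideals of $\be$.
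\item $\n\subset\widetilde{\nap}$ for some abelian nilradical $\nap$. Then there is a simple root $\check\ap$, with the same property as $\ap$, such that $\n\cap\n_{\{\check\ap\}}$ is a \CP-ideal of $\n$. If $\g$ is not of type $\tA$, one can take $\check\ap\in\Phi(\Phi^{-1}(\ap))$.
\end{enumerate}
\end{thm}

\noindent
The maps $\Phi$ and $\Phi^{-1}$, which relate $\K$ to the simple roots, are recalled in Section~\ref{subs:cascade}.

To our knowledge, the only previous proof is the one in \cite{CP}; the sequel \cite{Frob} quotes the result from there. In that proof, necessity is checked for each type by counting the commutative roots described in \cite{P06}, with a further argument for type $\mathsf D$. Sufficiency relies on inspection of the Hasse diagrams of all cascades and on the theory of abelian ideals from \cite{P03}.

Here the whole case analysis for necessity is replaced by Lemma~\ref{lm:key}. Its idea is as follows. Let $\ah$ be a \CP-ideal containing a cascade root other than the highest root $\theta$. One double commutator produces a simple root vector $e_\ap$ that commutes with $\ah$ and maps a certain nilradical into $\ah$. Now climb to $\theta$ inside that nilradical, adding one simple root at a time. Each addition of $\ap$ leads from outside $\ah$ into $\ah$, and this can happen only once. So $\ap$ has coefficient $1$ in $\theta$, that is, $\nap$ is abelian.

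In Section~\ref{sect:blocks}, we restate the definition of a \CP-ideal in terms of roots. This needs Joseph's formula for $\ind\n$ \cite{Jos}, and we include its short proof. Section~\ref{sect:yes} proves sufficiency. It constructs the same \CP-ideals as \cite{CP}, but a scalar product takes the place of the diagrams. Section~\ref{sect:no} proves necessity, and Section~\ref{sect:cons} records some consequences. Only textbook facts are assumed.

\medskip
\underline{Main notation}.
\begin{itemize}
\item[--] $\te\subset\be$ is a Cartan subalgebra, and $B$ is the Borel subgroup of the adjoint group with Lie algebra $\be$.
\item[--] $\Delta\supset\Delta^+\supset\Pi$ are the roots, the positive roots and the simple roots; $\Pi$ is also the vertex set of the Dynkin diagram.
\item[--] $W$ is the Weyl group, $(\ ,\ )$ is an invariant scalar product, $\gamma^\vee=2\gamma/(\gamma,\gamma)$, $s_\gamma$ is the reflection in $\gamma$, and $e_\gamma$ is a nonzero root vector.
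\item[--] $[\gamma:\ap]$ is the coefficient of $\ap\in\Pi$ in $\gamma$, and $\supp\gamma=\{\ap\in\Pi\mid[\gamma:\ap]\ne0\}$.
\item[--] $\Delta(\ce)$ is the set of roots of a $\te$-stable subspace $\ce\subset[\be,\be]$.
\item[--] For $\varnothing\ne T\subset\Pi$, the nilradical $\n_T$ is given by $\Delta(\n_T)=\{\gamma\in\Delta^+\mid T\cap\supp\gamma\ne\varnothing\}$.
\item[--] $\Pc=\{\ap\in\Pi\mid[\theta:\ap]=1\}$; these are the $\ap$ for which $\nap$ is abelian.
\end{itemize}

\section{The cascade, optimisation, and blocks}\label{sect:blocks}

\subsection{Roots and abelian ideals}\label{subs:roots}
A \emph{path} is a sequence of positive roots in which each term is obtained from the previous one by adding a simple root. A step that adds $\ap$ is an $\ap$-\emph{step}. We use the following standard facts \cite{Bou}, both for $\Delta$ and for the subsystems spanned by connected subsets of $\Pi$.
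\begin{itemize}
\item[(R1)] The support of a root is connected. The sum of a connected set of simple roots is a root.
\item[(R2)] From every positive root there is a path to $\theta$. In particular, $\supp\theta=\Pi$.
\item[(R3)] $(\gamma,\theta^\vee)\in\{0,1\}$ for $\gamma\in\Delta^+\setminus\{\theta\}$. The stabiliser of $\theta$ in $W$ is generated by simple reflections.
\item[(R4)] If $\gamma,\mu\in\Delta^+$ and $(\gamma,\mu)<0$, then $\gamma+\mu\in\Delta$. If $\gamma,\mu,\gamma+\mu\in\Delta$, then $[e_\gamma,e_\mu]\ne0$.
\end{itemize}

The abelian ideals $\ah$ of $\be$ lie in $[\be,\be]$. They correspond to the sets $I=\Delta(\ah)\subset\Delta^+$ with
\[
(I+\Delta^+)\cap\Delta\subset I,\qquad (I+I)\cap\Delta=\varnothing .
\]
The \CP's of a nilradical $\n$ form a closed $B$-stable subset of a Grassmannian. By Borel's fixed point theorem, \emph{if $\n$ has a \CP, then it has a \CP-ideal}. This is the argument of \cite[Theorem~4.1]{EO}.

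\subsection{The cascade and optimisation}\label{subs:cascade}
The cascade $\K\subset\Delta^+$ \cite{Jos,Ko} is built recursively, starting from $S=\Pi$. Given a connected set $S\subset\Pi$, put into $\K$ the highest root $\beta$ of the subsystem spanned by $S$, and set
\[
S_\beta=S=\supp\beta,\qquad \Phi(\beta)=\{\sigma\in S\mid(\sigma,\beta)>0\}\ne\varnothing .
\]
Then repeat with each connected component of $S\setminus\Phi(\beta)$.

By construction, the roots in $\K$ are pairwise orthogonal, and any two of their supports are disjoint or nested. If $S_\beta\subsetneq S_{\beta'}$, then $S_\beta\cap\Phi(\beta')=\varnothing$. Each $\sigma\in\Pi$ lies in $\Phi(\beta)$ for exactly one $\beta\in\K$, denoted $\Phi^{-1}(\sigma)$. Among the cascade roots whose support contains $\sigma$, it has the smallest support. As supports are connected, $\Delta^+$ is the disjoint union of the sets
\[
\HH_\beta=\{\gamma\in\Delta^+\mid \supp\gamma\subset S_\beta,\ (\gamma,\beta)>0\},\qquad\beta\in\K .
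\]
In this definition, $(\gamma,\beta)>0$ just means that $\supp\gamma$ meets $\Phi(\beta)$.

For a nilradical $\n$, put $\K(\n)=\K\cap\Delta(\n)$. This set contains $\theta$. Together with any root, it contains all cascade roots of larger support. Hence $\K(\n_{T'})\subset\K(\n)$ if and only if $\Phi^{-1}(T')\subset\K(\n)$. The optimisation of $\n$ is therefore $\tilde\n=\n_{\tilde T}$, where $\tilde T=\bigcup_{\beta\in\K(\n)}\Phi(\beta)$, and
\begin{equation}\label{eq:opt}
\n\subset\widetilde{\nap}\iff\K(\n)\subset\K(\nap)\iff \ap\in S_\beta\ \text{ for all }\beta\in\K(\n).
\end{equation}
The Heisenberg nilradical is $\n_\theta=\n_{\Phi(\theta)}$. It has $\Delta(\n_\theta)=\HH_\theta$ and $\K(\n_\theta)=\{\theta\}$.

The three facts in the next lemma are known. Part (ii), and the use of the longest element to prove it, come from \cite[Lemma~3.5]{CP}.

\begin{lm}\label{lm:two}
Let $\beta\in\K$ and let $\tau,\tau'\in\Phi(\beta)$ be distinct. Then
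\begin{itemize}
\item[(i)] $S_\beta$ is of type $\tA$, its ends are $\tau$ and $\tau'$, and $\Phi(\beta)=\{\tau,\tau'\}$;
\item[(ii)] $[\theta:\tau]=[\theta:\tau']$;
\item[(iii)] if $\g$ is not of type $\tA$, then $S_\beta\cap\Pc\subset\{\tau,\tau'\}$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The sum $\gamma$ of the simple roots on the segment from $\tau$ to $\tau'$ is a root with $(\gamma,\beta^\vee)\ge2$. By (R3), $\gamma=\beta$. So $S_\beta$ is this segment, and it has no multiple edge because all coefficients of $\beta$ equal $1$. Since any two elements of $\Phi(\beta)$ are the two ends, there is no third.

(ii) Let $w_0\in W$ be the longest element. Then $s_\theta w_0$ fixes $\theta$ and agrees with $w_0$ on $\theta^\perp$. By (R3), it is the longest element of the Weyl group of $\Pi\setminus\Phi(\theta)$. By induction along the cascade, $w_0$ acts on the span of $S_\beta$ as the longest element for $S_\beta$. Thus $-w_0\tau=\tau'$ by (i). Finally, $-w_0$ permutes $\Pi$ and fixes $\theta$.

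(iii) Let $\ap\in S_\beta\cap\Pc$, and let $w$ be the longest element for $\Pi\setminus\{\ap\}$. Then $w\ap+\ap\notin\Delta$, since its $\ap$-coefficient is $2$. For simple $\sigma\ne\ap$, also $w\ap+\sigma\notin\Delta$, since $w$ takes it to a difference of two simple roots. So $w\ap=\theta$ by (R2). Hence $-w$ maps the neighbours of $\ap$ into $\Phi(\theta)$, which is a single root by (i). Thus $\ap$ has at most one neighbour, and it is an end of $S_\beta$.
\end{proof}

\subsection{Blocks and the index}

\begin{df}
For $\beta\in\K$, a $\beta$-\emph{block} is either $\{\beta\}$ or a pair $\{\gamma,\gamma'\}\subset\Delta^+$ with $\gamma+\gamma'=\beta$.
\end{df}

By (R3), both roots of such a pair have scalar product $1$ with $\beta^\vee$, so they lie in $\HH_\beta$. Conversely, if $\gamma\in\HH_\beta\setminus\{\beta\}$, then $\beta-\gamma=-s_\beta\gamma$ is a positive root. So the $\beta$-blocks partition $\HH_\beta$, and all blocks together partition $\Delta^+$. The supports of the roots in a $\beta$-block have union $S_\beta$. Hence, for any nilradical $\n$,
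\begin{equation}\label{eq:meet}
\text{a $\beta$-block meets $\Delta(\n)$}\iff\beta\in\K(\n).
\end{equation}
The following is a form of Joseph's index formula. The functional $\zeta$ used in the proof is his \cite[2.4, 2.6]{Jos}; see also \cite{Ko} and \cite[Section~5]{CP}.

\begin{prop}\label{prop:index}
For any nilradical $\n$, the number of blocks meeting $\Delta(\n)$ equals $\bb(\n)$.
\end{prop}

\begin{proof}
Let $\{e_\gamma^*\}$ be the basis of $\n^*$ dual to the root vectors, and put $\zeta=\sum_{\beta\in\K(\n)}e_\beta^*$. For $\gamma\in\Delta(\n)$ and $\gamma'\in\Delta^+$, we have $\zeta([e_{\gamma'},e_\gamma])\ne0$ exactly when $\{\gamma,\gamma'\}$ is a two-element block. In that case $e_{\gamma'}{\cdot}\zeta$ is a nonzero multiple of $e^*_\gamma$. Also, $\te{\cdot}\zeta$ contains each $e_\beta^*$ with $\beta\in\K(\n)$, since $\K$ is linearly independent. Thus $\be{\cdot}\zeta=\n^*$, and the orbit $B{\cdot}\zeta$ is dense. The regular points form a nonempty open $B$-stable set, so $\zeta$ is regular.

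The Kirillov form of $\zeta$ has rank $2d$, where $d$ is the number of two-element blocks contained in $\Delta(\n)$. Hence $\bb(\n)=\dim\n-d$, which is the number of blocks meeting $\Delta(\n)$.
\end{proof}

An abelian ideal of $\be$ has at most one root in each block. With \eqref{eq:meet}, this gives the following criterion, which is also the starting point of the count in \cite[Section~4]{CP}.

\begin{cl}\label{cor:crit}
Let $\ah\subset\n$ be an abelian ideal of $\be$. Then $\ah$ is a \CP-ideal of $\n$ if and only if $\Delta(\ah)$ meets every $\beta$-block for every $\beta\in\K(\n)$.
\end{cl}

\section{On the existence of commutative polarisations}\label{sect:yes}

We begin with the Heisenberg nilradical. In \cite{CP}, the next statement is derived from the results of \cite{P03}.

\begin{prop}\label{prop:heis}
The \CP-ideals of $\n_\theta$ are exactly the spaces $\ah\cap\n_\theta$, where $\ah$ is a maximal abelian ideal of $\be$.
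\end{prop}

\begin{proof}
Let $\ah$ be maximal and $I=\Delta(\ah)$. Then $\theta\in I$. Suppose that some $\theta$-blocks miss $I$. Among their roots choose $\gamma$ of greatest height, and put $\gamma'=\theta-\gamma$. We claim that
\[
\mu\in\Delta^+,\ \ \gamma+\mu\in\Delta\quad\Longrightarrow\quad\mu\notin I,\ \ \gamma+\mu\in I .
\]
This is clear for $\mu=\gamma'$. Otherwise $\{\gamma+\mu,\gamma'-\mu\}$ is a $\theta$-block. Neither $\mu$ nor $\gamma'-\mu$ lies in $I$, because their sum $\gamma'$ does not. By the choice of $\gamma$, we get $\gamma+\mu\in I$.

The claim says that $\ah\oplus\mathbb Ce_\gamma$ is an abelian ideal of $\be$, a contradiction. So $I$ meets every $\theta$-block, and $\ah\cap\n_\theta$ is a \CP-ideal by Corollary~\ref{cor:crit}. Conversely, any \CP-ideal of $\n_\theta$ lies in some maximal abelian ideal $\ah$, and it equals $\ah\cap\n_\theta$ by dimension.
\end{proof}

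Now let $\n=\n_T\subset\widetilde{\nap}$ with $\ap\in\Pc$. By \eqref{eq:opt}, the supports of the roots in $\K(\n)$ all contain $\ap$, so they are nested. Let $\beta\in\K(\n)$ have the smallest support, and take any $\tau\in T\cap S_\beta$. Then $\Phi^{-1}(\tau)$ belongs to $\K(\n)$ and has support in $S_\beta$. Hence $\tau\in\Phi(\beta)$.

\begin{prop}\label{prop:yes}
In this situation, the following holds.
\begin{itemize}
\item[(a)] If $\Phi(\beta)=\{\tau\}$, then $\n\cap\nap$ is a \CP-ideal of $\n$.
\item[(b)] If $\Phi(\beta)\ne\{\tau\}$, then $\tau\in\Pc$ and $\n_{\{\tau\}}$ is a \CP-ideal of $\n$. Moreover, $\ap\in\Phi(\beta)$ unless $\g$ is of type $\tA$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\beta'\in\K(\n)$. By \eqref{eq:meet}, each $\beta'$-block contains a root $\gamma\in\Delta(\nap)$. By Corollary~\ref{cor:crit}, it suffices to show that $\tau\in\supp\gamma$.

We know that $\supp\gamma$ meets $\Phi(\beta')$, and this settles the case $\beta'=\beta$. If $\beta'\ne\beta$, it shows that $\supp\gamma\not\subset S_\beta$. As $\supp\gamma$ is connected and contains $\ap\in S_\beta$, it contains some $\sigma\notin S_\beta$ adjacent to $S_\beta$. Then $(\sigma,\beta)<0$. On the other hand, $\gamma+\beta$ has $\ap$-coefficient $2$ and is not a root, so $(\gamma,\beta)\ge0$. Therefore some simple root in $\supp\gamma$ has positive scalar product with $\beta$. The only such root in $\Pi$ is $\tau$.

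(b) In type $\tA$, we have $\Pc=\Pi$. Otherwise, parts (iii) and (ii) of Lemma~\ref{lm:two} give $\ap\in\Phi(\beta)$ and $[\theta:\tau]=[\theta:\ap]=1$. So $\n_{\{\tau\}}\subset\n$ is abelian. Since $\tau\in S_\beta$, we have $\K(\n_{\{\tau\}})=\K(\n)$. Now apply \eqref{eq:meet} and Corollary~\ref{cor:crit}.
\end{proof}

Take $\check\ap=\ap$ in case (a) and $\check\ap=\tau$ in case (b). In both cases $\check\ap\in S_\beta\cap\Pc$, so $\n\subset\widetilde{\n_{\{\check\ap\}}}$ by \eqref{eq:opt}. Outside type $\tA$, we also have $\check\ap\in\Phi(\Phi^{-1}(\ap))$. This proves one half of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:yes}
In cases {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}, the nilradical $\n$ has a \CP, and the assertions made there about \CP-ideals hold.
\end{thm}

\begin{rmk}
In \cite[Theorem~3.10]{CP}, the root $\check\ap$ is taken from $\Phi(\Phi^{-1}(\ap))\cap T$. If this set is nonempty, then $\beta=\Phi^{-1}(\ap)$, and each of its elements works by Proposition~\ref{prop:yes}. The set can be empty, for example if $\g=\mathfrak{sp}_6$ and $T$ is the middle vertex. For this reason, Theorem~\ref{thm:main} follows the formulation in the Introduction of \cite{CP}.
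\end{rmk}

\section{On the obstruction to commutative polarisations}\label{sect:no}

We prove the converse of Theorem~\ref{thm:yes} in a sharper form, which concerns every \CP-ideal.

\begin{thm}\label{thm:no}
Let $\ah$ be a \CP-ideal of a nilradical $\n\ne\n_\theta$. Then there is $\ap\in\Pc$ such that $\n\subset\widetilde{\nap}$ and $\ah=\n\cap\nap$.
\end{thm}

It is enough to look at a single cascade root below $\theta$.

\begin{lm}\label{lm:key}
Let $\ah$ be an abelian ideal of $\be$ and $\beta\in\K\setminus\{\theta\}$. If $I=\Delta(\ah)$ meets every $\beta$-block, then $\ah\subset\nap$ for some $\ap\in\Pc$.
\end{lm}

\begin{proof}
Put $S=S_\beta\ne\Pi$. Let $\es\subset\g$ be the simple subalgebra with simple roots $S$, and let $\m=\n_{\Pi\setminus S}$. Then $\es$ acts on $\m$. The action is nontrivial, because some vertex of $\Pi\setminus S$ is adjacent to $S$. Hence it is faithful, and we regard the elements of $\es$ as operators on $\m$. Set
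\[
V=\ah\cap\m,\qquad \ce=\{x\in\es\mid x(\m)\subset V,\ x(V)=0\}.
\]
We have $\ah=(\ah\cap\es)\oplus V$. Since $\ah$ is an abelian ideal of $\be$, we also have $\ah\cap\es\subset\ce$. The product of any two operators in $\ce$ is zero. Therefore $\ce$ is abelian, and
\begin{equation}\label{eq:inner}
[x,[y,z]]=-xzy-yzx\in\ce\qquad\text{for all }x,y\in\ce,\ z\in\es .
\end{equation}

\emph{Step 1: $e_\ap\in\ce$ for some $\ap\in S$.} Take a path from a root $\tau\in\Phi(\beta)$ to $\beta$. It runs inside $\HH_\beta$, and it ends in $I$ because $\{\beta\}$ is a block. If $\tau\in I$, take $\ap=\tau$. Otherwise, the path has a step from some $\gamma\notin I$ to $\gamma+\ap\in I$, with $\ap\in S$. The block of $\gamma$ meets $I$, so $\beta-\gamma\in I$. By \eqref{eq:inner}, the element
\[
[e_{\gamma+\ap},[e_{\beta-\gamma},e_{-\beta}]]
\]
lies in $\ce$. By (R4), it is a nonzero multiple of $e_\ap$.

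\emph{Step 2: $\ap\in\Pc$ and $\ah\subset\nap$.} The vector $e_\ap$ commutes with $\ce$ and with $V$, hence with $\ah$. It also maps $\m$ into $\ah$. By (R4), this means that
\begin{itemize}
\item no $\ap$-step starts in $I$;
\item every $\ap$-step that starts in $\Delta(\m)$ ends in $I$.
\end{itemize}
Take a path from a root of $\Pi\setminus S$ to $\theta$. It runs inside $\Delta(\m)$, and the number of its $\ap$-steps is $[\theta:\ap]\ge1$. After the first $\ap$-step it stays in $I$, so there is no second one. Thus $[\theta:\ap]=1$. A path from any $\mu\in I$ to $\theta$ stays in $I$ and has no $\ap$-step. Thus $[\mu:\ap]=[\theta:\ap]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Write $\n=\n_T$. If $\K(\n)=\{\theta\}$, then $T\subsetneq\Phi(\theta)$. By Lemma~\ref{lm:two}(i), $\g$ is of type $\tA$ and $T$ is a single root $\ap$. So $\n=\nap$ is abelian, and $\ah=\n$.

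Otherwise, choose any $\beta\in\K(\n)\setminus\{\theta\}$. By Corollary~\ref{cor:crit} and Lemma~\ref{lm:key}, there is $\ap\in\Pc$ with
\[
\K(\n)\subset\Delta(\ah)\subset\Delta(\nap).
\]
Then $\n\subset\widetilde{\nap}$ by \eqref{eq:opt}. The abelian subalgebra $\n\cap\nap$ contains $\ah$ and has dimension at most $\bb(\n)$, so it equals $\ah$.
\end{proof}

A nilradical with a \CP\ has a \CP-ideal (Section~\ref{subs:roots}). Hence Theorems~\ref{thm:yes} and~\ref{thm:no} together prove Theorem~\ref{thm:main}.

\begin{rmk}
Formula \eqref{eq:inner} says that $\ce$ is an \emph{inner ideal} of $\es$. The operators that map into a given subspace and vanish on it are a classical example of this notion; see Benkart \cite{Ben}. No results on inner ideals are used above.
\end{rmk}

\section{Some consequences}\label{sect:cons}

If $\K(\n)=\{\theta\}$, then $\n$ is either $\n_\theta$ or abelian, as we have just seen. So Theorem~\ref{thm:main} and \eqref{eq:opt} give the following test.

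\begin{cl}
A nilradical $\n$ has a \CP\ if and only if $\K(\n)=\{\theta\}$ or some $\ap\in\Pc$ lies in the support of every root of $\K(\n)$.
\end{cl}

The consequences noted in \cite{CP} follow at once. The test involves only $\K(\n)$, so it gives the same answer for $\n$ and $\tilde\n$. In types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$, the set $\Pc$ is empty, and only $\n_\theta$ has a \CP. In type $\tA$ all cascade supports contain a middle vertex, and in type $\mathsf C$ they all contain the long simple root. These roots lie in $\Pc$, so every nilradical in these two types has a \CP, as first shown in \cite[Theorem~6.2]{EO}.

Theorem~\ref{thm:no} also bounds the number of \CP-ideals.

\begin{cl}
A nilradical $\n\ne\n_\theta$ has at most $\#\Pc$ \CP-ideals. In particular, in types $\mathsf B$, $\mathsf C$ and $\mathsf E_7$ it has at most one.
\end{cl}

\end{document}
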